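# A short proof of entropic convergence for the kinetic Fokker–Planck equation on a compact manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villani recently proved that solutions of the kinetic Fokker–Planck equation on the tangent bundle of a compact Riemannian manifold converge exponentially fast in entropy, provided the initial measure has a velocity moment of sufficiently high order. We give an elementary proof, based on one change of variables in $\mathbb R^{2n}$. It needs only a second moment, which is optimal. The same change of variables gives convergence of all derivatives. It also gives convergence of the Fisher information, which was known only under an additional hypothesis on the solution.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n$, without boundary. Let $\lambda=dx\,dv$ be the Liouville measure on $TM$, let $\nabla_H,\nabla_V$ be the horizontal and vertical gradients, and let $\xi=v\cdot\nabla_H$ be the geodesic vector field. The kinetic Fokker–Planck equation is

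$$\partial_t f+\xi f=\nabla_V\cdot(\nabla_V f+vf). \tag{1}$$

Its equilibrium is $\mu=f_\infty\lambda$, where $f_\infty=(2\pi)^{-n/2}\operatorname{vol}(M)^{-1}e^{-|v|^2/2}$. The relative entropy of a probability measure $m$ is $H(m)=\int\log\frac{dm}{d\mu}\,dm$, with $H(m)=\infty$ if $m\not\ll\mu$. For a signed measure $\sigma$ put

$$\|\sigma\|_s=\int\langle v\rangle^s\,d|\sigma|,\qquad \langle v\rangle=(1+|v|^2)^{1/2}.$$

### Previous results

The best previous result is due to Villani [V, §1 and Corollary 20.5], building on work with Debbasch and Ollivier. His main theorem states:

> There are $s_0=s_0(n)$ and $\nu=\nu(M)>0$ such that every solution of (1) starting from a probability measure $m_0$ with $\|m_0\|_{s_0}<\infty$ satisfies $H(m_t)\le Ce^{-\nu t}$ for $t\ge1$. The constant $C$ depends only on $M$ and $\|m_0\|_{s_0}$.

The same corollary has two supplements. If all moments are finite, all derivatives converge exponentially fast, with any polynomial weight. If in addition $v\cdot\nabla_V\log f_t\le-a|v|^2+A$ for some $a,A>0$ and all large $t$, the Fisher information also decays exponentially.

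Villani's proof combines an anisotropic Nash inequality, global hypoelliptic regularisation from $L^1$, a positivity estimate, a logarithmic Sobolev inequality with a weighted horizontal gradient, and a differential inequality for a twisted and weighted Fisher information [V, §§11, 14–16, 20]. I know of no other proof. He notes that Meyn–Tweedie theory also applies once regularity and positivity have been established [V, Remark 15.2]; this gives convergence in weighted total variation.

Exponential convergence in $L^2(\mu)$ on manifolds is proved in [GM, EL, V, YWZ]. It does not cover data with polynomial tails, whose solutions never enter $L^2(\mu)$. For entropy decay in Euclidean space see [V09, L].

### Results

**Theorem 1.** *There are $C,\nu>0$, depending only on $M$, such that the solution $m_t$ of (1) starting from any probability measure $m_0$ satisfies*

$$H(m_t)\le Ce^{-\nu t}\,\|m_0-\mu\|_2\qquad(t\ge1).$$

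*If $\int|v|^2\,dm_0=\infty$, then $H(m_t)=\infty$ for every $t$.*

Since $\|m_0-\mu\|_2\le n+2+\int|v|^2dm_0$, this is Villani's theorem with the optimal exponent $s_0=2$ in every dimension. It is proved in Sections 2–5.

Section 6 recovers both supplements, with the same rate $\nu$ and without the hypothesis on $\log f_t$. The relative Fisher information is

$$I(f)=\int_{\{f>0\}}\frac{|\nabla_Hf|^2+|\nabla_Vf+vf|^2}{f}\,d\lambda .$$

**Theorem 2.** *For all integers $j,r\ge0$ there are $s=s(n,j,r)$ and $C=C(M,j,r)$ with the following property. If $\|m_0\|_s<\infty$ and $t\ge1$, then $m_t$ has a $C^j$ density $f_t$, and*

$$\langle v\rangle^r\,|\nabla_V^a\nabla_H^b(f_t-f_\infty)|\le Ce^{-\nu t}\|m_0-\mu\|_s\qquad(a+b\le j).$$

*Moreover, if $\|m_0\|_{8n+18}<\infty$, then $I(f_t)\le C(M)\,e^{-\nu t}\|m_0-\mu\|_{8n+18}$ for $t\ge1$.*

In particular, if all moments are finite, the convergence holds in every polynomially weighted Sobolev space.

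### Method and credit

The main obstacle in [V] is the curvature term $[\nabla_H,\xi]=O(|v|^2)\nabla_V$, which is large at high speed. We avoid it by using only the noise in a final time window. The length of the window is chosen according to the size of the velocity path, so that the particle hardly moves during it. The final state is then a nearly affine function of $2n$ Gaussian variables. Shrinking the window costs a polynomial factor in the density, and hence only a logarithm in the entropy. The same change of variables gives a Doeblin condition, and so convergence in weighted total variation. Convexity turns this into convergence in entropy.

The tools are classical. The moving-frame construction of the process goes back to Jørgensen [J]. Splitting off finitely many directions of the noise is familiar from Malliavin calculus [B] and from proofs of mixing by controllability [S]. Section 5.1 is Harris' argument, in the form given in [HM, CM]. Passing from a weak distance to entropy by one regularising step is the idea behind entropy–cost inequalities such as those of [GW]. Lemma 8 uses Glaeser's argument [G]. What is new is this route to the theorem, the exponent $2$, and the unconditional decay of the Fisher information.

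No hypoellipticity theorem and no Sobolev, Poincaré or logarithmic Sobolev inequality is used. We make no attempt to obtain a good value of $\nu$.

Below, $C$ and $c$ are positive constants that depend only on $M$ and may change from line to line. In Section 6 they may also depend on the orders of derivatives and moments.

## 2. The process

A *frame* at $x$ is a linear isometry $u:\mathbb R^n\to T_xM$. Given a frame $u_0$ at $x_0$ and a continuous path $w$ in $\mathbb R^n$, Cartan's development is the solution of the ordinary differential equation

$$\dot x_t=u_tw_t,\qquad u_t\ \text{is parallel along }x_t. \tag{2}$$

It exists for all times because the frame bundle is compact. Put $v_t=u_tw_t$ and $Z_t=(x_t,v_t)$.

Take $w$ to be the Ornstein–Uhlenbeck process $dw_t=-w_t\,dt+\sqrt2\,dB_t$. By Itô's formula, $Z$ is the diffusion on $TM$ with generator $\xi+\Delta_V-v\cdot\nabla_V$, whose forward equation is (1). Let $P_t$ be its transition kernel. The solution of (1) starting from $m_0$ is $m_t=m_0P_t$. Here we use the standard fact that the laws of a non-explosive diffusion with smooth coefficients form the only weakly continuous probability solution of its forward equation with the given initial value [EK, Ch. 4, §9]. In particular $\mu P_t=\mu$.

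We have $|v_t|=|w_t|$, and

$$w_t\overset{\rm law}{=}e^{-t}w_0+\sqrt{1-e^{-2t}}\;W, \tag{3}$$

where $W$ is a standard Gaussian vector independent of $w_0$. Hence, for every signed measure $\sigma$,

$$\|\sigma P_t\|_2\le e^{-2t}\|\sigma\|_2+(n+1)\|\sigma\|_0. \tag{4}$$

**Scaling.** For a continuous path $\omega:[0,1]\to\mathbb R^n$ set

$$\|\omega\|^2=\int_0^1|\omega_s|^2\,ds+|\omega_1|^2 .$$

Let $\Phi_u(\omega)\in TM$ be the position and velocity at time $1$ of the development of $\omega$ from the frame $u$. For $0<T\le1$, changing the time variable in (2) shows that the path $\omega_s=Tw_{1-T+Ts}$ satisfies

$$(x_1,Tv_1)=\Phi_{u_{1-T}}(\omega),\qquad \|\omega\|^2\le T\|w\|^2. \tag{5}$$

Here and below, $\|w\|$ refers to the restriction of $w$ to $[0,1]$.

**Charts.** Fix $r_0\in(0,1)$ smaller than the injectivity radius. A frame $u$ at $x$ gives normal coordinates $y\mapsto\exp_x(uy)$, $|y|<r_0$. These induce coordinates $(y,p)$ on $TM$, where $p$ lists the components of $v$. We call this the *chart of $u$*. By compactness, the matrix $g(y)$, its inverse and all their derivatives are bounded uniformly in $u$. In particular $\lambda=\det g(y)\,dy\,dp$ is uniformly comparable to Lebesgue measure.

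## 3. The change of variables

For $\theta=(\theta_1,\theta_2)\in\mathbb R^n\times\mathbb R^n$ define the path

$$\psi_\theta(s)=\varphi_1(s)\theta_1+\varphi_2(s)\theta_2,\qquad \varphi_1(s)=6s(1-s),\quad \varphi_2(s)=3s^2-2s .$$

The polynomials are chosen so that

$$\psi_\theta(0)=0,\qquad\Big(\int_0^1\psi_\theta\,ds,\ \psi_\theta(1)\Big)=\theta. \tag{6}$$

In flat space, adding $\psi_\theta$ to the velocity path therefore translates the final state by $\theta$. For small paths the same is nearly true on $M$.

**Lemma 3.** *There is $\varepsilon\in(0,r_0)$ with the following property. For any frame $u$ and any continuous path $\eta$, consider*

$$F(\theta)=\Phi_u(\eta+\psi_\theta)\quad\text{on the convex open set}\quad D=\{\theta:\|\eta+\psi_\theta\|<\varepsilon\}.$$

*Then $F$ is smooth and takes values in the chart of $u$. In that chart,*

$$|F(\theta)|\le C\|\eta+\psi_\theta\|,\qquad |dF-\mathrm{Id}|_{\rm op}\le\tfrac12,\qquad|\partial^\alpha F|\le C_\alpha ,$$

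*with constants independent of $u$ and $\eta$. Consequently $F$ is a diffeomorphism onto its image, and $2^{-2n}\le\det dF\le2^{2n}$.*

*Proof.* Put $\omega=\eta+\psi_\theta$. The developed curve has length $\int_0^1|\omega_s|\,ds\le\|\omega\|<\varepsilon$, so it stays in the chart. Let $Y_s=(y_s,U_s)$ be the coordinates of the point and of the frame. They are bounded, since the frame is orthonormal. Equation (2) takes the form

$$\dot Y=A(Y)\,\omega,\qquad Y_0=(0,\mathrm{Id}),$$

where the $y$-component of $A(Y)\omega$ is $U\omega$. The map $A$ and all its derivatives are uniformly bounded on the range of $Y$. Thus $Y_s=Y_0+O(\|\omega\|)$, and $F=(y_1,U_1\omega_1)=O(\|\omega\|)$.

Let a prime denote the derivative with respect to $\theta$ in a unit direction $e$. Then

$$\dot Y'=(dA(Y)Y')\,\omega+A(Y)\,\psi_e,\qquad Y'_0=0 .$$

Since $\int|\omega|\le1$, Gronwall's lemma gives $Y'=O(1)$. By induction, each higher derivative solves the same linear equation with a source of size $O(1+|\omega_s|)$, so it is bounded too. This bounds every $\partial^\alpha F$.

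Integrating the equation for $Y'$ now gives $Y'_1=A(Y_0)\int_0^1\psi_e\,ds+O(\varepsilon)$. By (6),

$$F'=\big(y_1',\ U_1\psi_e(1)+U_1'\omega_1\big)=e+O(\varepsilon).$$

For $\varepsilon$ small enough, $|dF-\mathrm{Id}|_{\rm op}\le\frac12$. Since $D$ is convex, $F-\mathrm{Id}$ is $\frac12$-Lipschitz, and so $F$ is injective. ∎

Next we split off the part of the noise that lies in the directions $\psi_\theta$.

**Lemma 4.** *Let $0<T\le1$ and $\omega_s=Tw_{1-T+Ts}$. There are a $\sigma$-field $\mathcal G$ and a decomposition $\omega=\eta+\psi_\Theta$ such that:*

1. *the path $\eta$ and the process $(u_t,w_t)_{t\le1-T}$ are $\mathcal G$-measurable;*
2. *$\Theta$ is a centred Gaussian vector in $\mathbb R^{2n}$, independent of $\mathcal G$, with covariance between $cT^3\,\mathrm{Id}$ and $CT^3\,\mathrm{Id}$.*

*For $T=1$ we have $\eta_s=e^{-s}w_0+\eta^0_s$, where $\eta^0$ is a continuous centred Gaussian process whose law does not depend on the starting point.*

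*Proof.* We have $d\omega=-T\omega\,ds+\sqrt2\,T^{3/2}d\beta$, where $\beta$ is a Brownian motion independent of the past up to time $1-T$.

The functions $h_i=\dot\varphi_i+T\varphi_i$, $i=1,2$, are linearly independent for every $T\in[0,1]$, because $\dot\varphi+T\varphi=0$ and $\varphi(0)=0$ force $\varphi=0$. By compactness of $[0,1]$, their Gram matrix $Q$ in $L^2(0,1)$ satisfies $c\le Q\le C$ uniformly in $T$. Put

$$\zeta_i=\sum_{j}(Q^{-1})_{ij}\int_0^1h_j\,d\beta,\qquad \beta^\perp_s=\beta_s-\sum_i\zeta_i\int_0^sh_i .$$

The vector $\zeta=(\zeta_1,\zeta_2)$ has covariance $Q^{-1}\otimes\mathrm{Id}_n$. The process $\beta^\perp$ is uncorrelated with each $\int h_j\,d\beta$. Since all these variables are jointly Gaussian, $\beta^\perp$ is independent of $\zeta$.

Set $\Theta=\sqrt2\,T^{3/2}\zeta$ and $\eta=\omega-\psi_\Theta$. Then

$$d\eta=-T\eta\,ds+\sqrt2\,T^{3/2}d\beta^\perp,\qquad\eta_0=Tw_{1-T}.$$

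All the claims follow, with $\mathcal G$ generated by $\beta^\perp$ and the past up to time $1-T$. ∎

We use the two lemmas together, with $u=u_{1-T}$. Conditionally on $\mathcal G$, the map $F$ and the set $D$ are fixed, and $\Theta$ has a Gaussian density $\gamma\le CT^{-3n}$. By (5),

$$(x_1,Tv_1)=F(\Theta)\qquad\text{whenever }\Theta\in D. \tag{7}$$

## 4. An upper and a lower bound

We need two facts about entropy. It is convex under finite or countable mixtures, and $m\le L\mu$ implies $H(m)\le\log L$.

**Proposition 5.** *For every probability measure $m$, we have $H(mP_1)\le C\|m\|_2$.*

*Proof.* Assume $\|m\|_2<\infty$ and start the process from $m$. Fix an integer $k\ge1$ and a Borel set $E\subset TM$. Take $T=\varepsilon^2/k$.

If $\|w\|^2<k$, then $\Theta\in D$ by (5). If also $Z_1\in E$, then by (7) the point $F(\Theta)$ lies in $\{(x,Tv):(x,v)\in E\}$, a set of measure $T^n\lambda(E)$. By Lemma 3, the preimage of this set under $F$ has Lebesgue measure at most $CT^n\lambda(E)$. Conditioning on $\mathcal G$, we obtain

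$$\mathbb P\big(Z_1\in E,\ \|w\|^2<k\big)\le CT^{-3n}\,T^n\lambda(E)\le Ck^{2n}\lambda(E). \tag{8}$$

Let $K=\lfloor\|w\|^2\rfloor+1$ and $\pi_k=\mathbb P(K=k)$. When $\pi_k>0$, let $m^{(k)}$ be the law of $Z_1$ given $K=k$. This law is carried by $\{|v|^2<k\}$, where $\lambda\le Ce^{k/2}\mu$. So (8) gives

$$m^{(k)}\le \frac{Ck^{2n}e^{k/2}}{\pi_k}\,\mu\le\frac{Ce^k}{\pi_k}\,\mu .$$

By convexity,

$$H(mP_1)\le\sum_k\pi_k\log\frac{Ce^k}{\pi_k}=\log C+2\,\mathbb EK+\sum_k\pi_k\log\frac{e^{-k}}{\pi_k}.$$

The last sum is at most $\sum_{k\ge1} e^{-k}<1$, because $\log x\le x$. Finally, $\mathbb EK\le1+\mathbb E\|w\|^2\le C\|m\|_2$ by (3), and $\|m\|_2\ge1$. ∎

**Proposition 6.** *For every $R\ge1$ there are $\tau\ge1$, $\alpha\in(0,1]$ and a probability measure $m_*$ such that $P_\tau(z,\cdot)\ge\alpha m_*$ for all $z=(x,v)$ with $\langle v\rangle^2\le R$.*

*Proof.* **Step 1: a local bound.** We find $\varrho,c>0$ such that

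$$P_1(z,\cdot)\ge c\lambda\ \text{ on }\ O_x=\{(x',v'):d(x,x')<\varrho,\ |v'|<\varrho\}\qquad\text{whenever }|v|<\varrho. \tag{9}$$

Take $T=1$. Fix $a>0$ such that $\|\psi_\theta\|\le\varepsilon/2$ on the closed ball $\mathcal B=\{|\theta|\le a\}$, and let $\varrho\le\varepsilon/4$.

The $\mathcal G$-measurable event $\{\|\eta^0\|<\varrho\}$ has positive probability, independent of $z$. Indeed, $\eta^0$ has the law of $(\eta^1-\eta^2)/\sqrt2$ for two independent copies $\eta^1,\eta^2$, and by separability some ball of radius $\varrho/2$ has positive probability.

On this event $\|\eta\|\le|w_0|+\|\eta^0\|<2\varrho$. Hence $\mathcal B\subset D$ and $|F(0)|\le C\varrho$. Points $z'\in O_x$ also have coordinates of size $O(\varrho)$. We can therefore fix $\varrho$ so small that $|z'-F(0)|\le a/2$ for all $z'\in O_x$.

Then $\theta\mapsto\theta-F(\theta)+z'$ is a $\frac12$-Lipschitz map of $\mathcal B$ into itself, and its fixed point solves $F(\theta)=z'$. So $O_x\subset F(\mathcal B)$. On $\mathcal B$ we have $\gamma\ge c$ and $\det dF\le2^{2n}$. Now (9) follows from (7) by a change of variables.

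**Step 2: chaining.** Let $S=\{|v|<\varrho\}$ and fix an integer $N>3\operatorname{diam}(M)/\varrho$. Any two points of $M$ are joined by a chain $x^0,\dots,x^N$ with steps shorter than $\varrho/3$. Apply (9) $N$ times, restricting the $i$-th intermediate state to the set $\{d(x,x^i)<\varrho/3,\ |v|<\varrho\}$, whose measure is bounded below. This gives $P_N(z,\cdot)\ge c\lambda|_S$ for all $z\in S$.

By (3), $P_1(z,S)$ is bounded below on $\{\langle v\rangle^2\le R\}$. Take $\tau=N+1$ and $m_*=\lambda|_S/\lambda(S)$. ∎

## 5. Proof of Theorem 1

### 5.1. Weighted total variation

Apply Proposition 6 with $R=16(n+1)$. Let $\sigma$ be a signed measure of total mass zero with $\|\sigma\|_2<\infty$. Each of $\sigma_+$ and $\sigma_-$ gives the set $\{\langle v\rangle^2\le R\}$ mass at least

$$\kappa=\tfrac12\|\sigma\|_0-\|\sigma\|_2/R.$$

Thus both $\sigma_+P_\tau$ and $\sigma_-P_\tau$ dominate $\alpha\kappa m_*$. Cancelling this common part gives

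$$\|\sigma P_\tau\|_0\le\|\sigma\|_0-2\alpha\kappa=(1-\alpha)\|\sigma\|_0+\frac{2\alpha}R\|\sigma\|_2 .$$

Put $b=\alpha/(2n+2)$, so that $2\alpha/R=b/4$. Add $b$ times (4), and use $e^{-2\tau}\le\frac14$:

$$\|\sigma P_\tau\|_0+b\|\sigma P_\tau\|_2\le\Big(1-\frac\alpha2\Big)\|\sigma\|_0+\frac b2\|\sigma\|_2\le\Big(1-\frac\alpha2\Big)\big(\|\sigma\|_0+b\|\sigma\|_2\big).$$

Iterate, and use (4) between multiples of $\tau$. With $\nu=-\tau^{-1}\log(1-\alpha/2)\in(0,1)$, we obtain

$$\|\sigma P_t\|_2\le Ce^{-\nu t}\|\sigma\|_2\qquad(t\ge0). \tag{10}$$

### 5.2. Entropy

Let $m$ be a probability measure and let $\delta$ be the mass of $(m-\mu)_+$. Write

$$m=m\wedge\mu+(m-\mu)_+=(1-\delta)m'+\delta m'',$$

where $m'$ and $m''$ are probability measures. A term of weight zero is omitted.

Since $\mu$ is invariant, $(1-\delta)m'P_1\le\mu$. Hence

$$(1-\delta)H(m'P_1)\le(1-\delta)\log\frac1{1-\delta}\le\delta.$$

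Proposition 5 gives $\delta H(m''P_1)\le C\|(m-\mu)_+\|_2$. By convexity,

$$H(mP_1)\le C\|m-\mu\|_2 .$$

Apply this to $m=m_{t-1}$, and apply (10) to $\sigma=m_0-\mu$. This proves the estimate of Theorem 1.

If $\int|v|^2dm_0=\infty$, then $\int|v|^2dm_t=\infty$ for all $t$ by (3). The entropy inequality

$$\tfrac14\int|v|^2dm_t\le H(m_t)+\log\int e^{|v|^2/4}d\mu$$

then forces $H(m_t)=\infty$. ∎

## 6. Derivatives and Fisher information

This section is not needed for Theorem 1.

Let $[f]_{j,r}$ be the supremum of $\langle v\rangle^r|\partial^\alpha f|$ over the charts of all frames, all points of these charts, and all $|\alpha|\le j$. A transition map has the form $(y,p)\mapsto(\phi(y),d\phi(y)p)$, where the derivatives of $\phi$ are uniformly bounded. So a change of chart costs at most a factor $C\langle v\rangle^j$ on derivatives of order at most $j$. Similarly, the coefficients of $\nabla_H$ are affine in $p$, so

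$$\langle v\rangle^r|\nabla_V^a\nabla_H^bf|\le C[f]_{j,r+j}\qquad(a+b\le j). \tag{11}$$

We first repeat the proof of (8) with a smooth cutoff.

**Proposition 7.** *Let $N=3n+2j+r+2$. If $\sigma$ is a signed measure with $\|\sigma\|_{2N}<\infty$, then $\sigma P_1$ has a $C^j$ density $q$, and $[q]_{j,r}\le C\|\sigma\|_{2N}$.*

*Proof.* By linearity we may assume that $\sigma$ is a probability measure, and we start the process from it. Choose $0\le\chi\in C_c^\infty((-2,0))$ with $\sum_{k\ge1}\chi(t-k)=1$ for $t\ge0$. Then $\sigma P_1=\sum_{k\ge1}\sigma_k$, where

$$\sigma_k(E)=\mathbb E\big[\chi(\|w\|^2-k)\,\mathbf 1_E(Z_1)\big].$$

Fix $k$ and take $T=\varepsilon^2/k$. Let $\Psi_\theta$ be the path that vanishes on $[0,1-T]$ and equals $T^{-1}\psi_\theta(s)$ at time $1-T+Ts$. Then $\|\Psi_\theta\|\le C|\theta|/T$. By Lemma 4, $w=\bar w+\Psi_\Theta$ on $[0,1]$, with $\bar w$ measurable with respect to $\mathcal G$. Put

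$$G(\theta)=\chi\big(\|\bar w+\Psi_\theta\|^2-k\big)\,\gamma(\theta).$$

This function is smooth. By the inequality in (5), applied to the path $\bar w+\Psi_\theta$, it has compact support in $D$. By (7), $\sigma_k$ has density $\mathbb E\,q_k$, where in the chart of $u_{1-T}$

$$q_k(y,p)=\frac{T^n}{\det g(y)}\,\Big(\frac G{\det dF}\Big)\big(F^{-1}(y,Tp)\big).$$

Extended by zero, $q_k$ is smooth on $TM$. It is supported in $\{|v|^2\le k\}$, since the final speed is at most the norm of the path. The derivatives of $F$ and $F^{-1}$ are uniformly bounded by Lemma 3. Therefore

$$[q_k]_{j,r}\le Ck^{(j+r)/2}\|G\|_{C^j}.$$

On the support of $G$, the quadratic polynomial $\theta\mapsto\|\bar w+\Psi_\theta\|^2$ has gradient $O(k^{3/2})$ and Hessian $O(k^2)$. The Gaussian $\gamma$ has covariance comparable to $T^3\,\mathrm{Id}$. Hence, for $|\alpha|\le j$,

$$|\partial^\alpha G(\theta)|\le Ck^{3n+3j/2}e^{-c|\theta|^2/T^3}.$$

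Also on the support of $G$,

$$k\le2+\|\bar w+\Psi_\theta\|^2\le C(1+\|\bar w\|^2)(1+|\theta|^2/T^3),$$

so that $e^{-c|\theta|^2/T^3}\le Ck^{-N}(1+\|\bar w\|^2)^N$ there. Combining these bounds and using the value of $N$,

$$[q_k]_{j,r}\le Ck^{-2}(1+\|\bar w\|^2)^N .$$

Finally, $\|\bar w\|\le\|w\|+C|\Theta|/T$. By (3) and Lemma 4, $\mathbb E(1+\|\bar w\|^2)^N\le C\|\sigma\|_{2N}$ uniformly in $k$. We may therefore differentiate under the expectation and sum over $k$. ∎

The next lemma controls the Fisher information without any positive lower bound on the density.

**Lemma 8.** *Every $C^2$ function $f\ge0$ on $TM$ satisfies $I(f)\le C\,[f-f_\infty]_{2,n+3}$.*

*Proof.* Assume that the right side is finite. Fix $z=(x,v)$ with $f(z)>0$, and put

$$\delta=\langle v\rangle^{-n-3}[f-f_\infty]_{2,n+3}.$$

Since $\langle v\rangle^{-n-1}$ is integrable, it suffices to bound the integrand of $I(f)$ at $z$ by $C\langle v\rangle^2\delta$. Use the chart of a frame at $x$, so that $\nabla_H=\partial_y$ and $\nabla_V=\partial_p$ at $z$.

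*Case $f(z)\ge\delta$.* The operators $\nabla_H$ and $\nabla_V+v$ annihilate $f_\infty$. So the numerator of the integrand is at most $C\langle v\rangle^2\delta^2$, and the bound follows.

*Case $f(z)<\delta$.* Then $f_\infty(z)\le2\delta$. Consider the coordinate ball of radius $\ell=r_0/(2\langle v\rangle)$ about $z$. Since $\partial g=O(|y|)$, the energy $\frac12g_{ij}(y)p^ip^j$ has gradient $O(\langle v\rangle)$ and Hessian $O(\langle v\rangle^2)$ on this ball. Hence, on the ball,

$$f_\infty\le C\delta,\qquad|\partial^2f|\le|\partial^2f_\infty|+|\partial^2(f-f_\infty)|\le C\delta/\ell^2 .$$

Move a distance $h=\ell\sqrt{f(z)/\delta}<\ell$ from $z$ in the direction of $-\partial f(z)$. Taylor's formula and $f\ge0$ give

$$0\le f(z)-h|\partial f(z)|+Cf(z).$$

Thus $|\partial f(z)|^2/f(z)\le C\delta/\ell^2\le C\langle v\rangle^2\delta$. Since also $|v|^2f(z)\le\langle v\rangle^2\delta$, the bound follows. ∎

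*Proof of Theorem 2.* We first extend (10) to every weight $s\ge2$, with the same $\nu$. By (3),

$$\|\sigma P_t\|_s\le C_se^{-st}\|\sigma\|_s+C_s\|\sigma\|_0. \tag{12}$$

Since $\nu<s$, we can choose $t_0>0$ with $C_se^{(\nu-s)t_0}\le\frac12$. Let $\sigma=m_0-\mu$ and $a_l=e^{\nu lt_0}\|\sigma P_{lt_0}\|_s$. By (12) and (10),

$$a_{l+1}\le\tfrac12a_l+C\|\sigma\|_2.$$

So $a_l\le C\|\sigma\|_s$ for all $l$. Using (12) between multiples of $t_0$, we get

$$\|m_t-\mu\|_s\le Ce^{-\nu t}\|m_0-\mu\|_s\qquad(t\ge0).$$

Now apply Proposition 7 to the signed measure $m_{t-1}-\mu$. With $s=2(3n+2j+r+2)$, this gives

$$[f_t-f_\infty]_{j,r}\le Ce^{-\nu t}\|m_0-\mu\|_s\qquad(t\ge1).$$

The first assertion follows from (11), after replacing $r$ by $r+j$. The second follows from Lemma 8 with $j=2$ and $r=n+3$, for which $s=8n+18$. ∎
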